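\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Av{\mathrm{Av}}
\def\dec{\mathrm{dec}}
\def\coc{c\text{-}occ}

\title[Local limits for long layered patterns]{Permutations avoiding a long layered pattern are locally uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local behavior of a large uniform $\rho$-avoiding permutation for patterns $\rho$ whose Stanley--Wilf limit is unknown. We prove that, for every sufficiently long layered pattern $\rho$, each consecutive pattern of a given size $w$ appears with proportion close to $1/w!$, outside an event of exponentially small probability. Hence all Benjamini--Schramm limit points approach the local limit of an unconstrained permutation as $|\rho|$ grows. The same holds for direct sums of arbitrary blocks none of which is dominant, a family with $(k!)^{1-o(1)}$ members of size $k$.

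The proofs use no exact enumeration. They rest on an exchange property of neighboring entries, on an entropy estimate, and on a volume-preserving shear of the diagram.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to describe the local structure of uniform pattern-avoiding permutations in classes that nobody knows how to enumerate.

\subsection{Local limits for pattern-avoiding permutations}
Borga \cite{Bor20} introduced a local topology for permutations and characterized it through proportions of consecutive patterns. He computed the local limit of uniform $\rho$-avoiding permutations for $|\rho|=3$ and found that these proportions concentrate. He then asked what happens for longer patterns, and how general the concentration is.

Several other models have been treated since.
\begin{itemize}
\item Local limits are known for substitution-closed classes under a criticality condition \cite{BBFS}, for some classes with a generating tree \cite{Bor21}, and for Baxter permutations \cite{BM}.
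\item Square permutations have a local limit without concentration \cite{BS}.
\item At the global scale, limits are known for monotone patterns \cite{HRS} and for some patterns that are Wilf-equivalent to them \cite{HS}.
\end{itemize}
All these works start from an exact encoding by trees, walks or words. For most patterns no such encoding is available.

The standard test family is that of \emph{layered} patterns, \emph{i.e.,} direct sums of decreasing permutations. The Stanley--Wilf limit $L(\rho)$ of a layered pattern of size $k$ lies between $(k-1)^2$ and $4k^2$ \cite{Bon05,CJS}. To our knowledge it has not been determined for any layered pattern with an interior layer of size at least two. The first such pattern is $1324$; see \cite{Bon26,KM} for recent bounds. We know of no previous determination, exact or asymptotic, of the local statistics for these patterns.

\subsection{Overview of our results}
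Let $\coc(\pi,\sigma)$ be the number of consecutive occurrences of $\pi$ in $\sigma$, and set $\widetilde{\coc}(\pi,\sigma)=\coc(\pi,\sigma)/|\sigma|$. Random quantities are written in \textbf{bold}, and $\bm\sigma^n$ is a uniform $\rho$-avoiding permutation of size $n$.

\begin{defn}
Let $w\geq2$ and $\varepsilon\in(0,1)$. A pattern $\rho$ is \emph{$(w,\varepsilon)$-uniform} if, for every $\pi$ of size $w$ and all sufficiently large $n$,
\begin{equation}\label{goal}
\P\Big(\Big|\widetilde{\coc}(\pi,\bm\sigma^n)-\frac1{w!}\Big|>\varepsilon\Big)\leq\exp\Big(-\frac{\varepsilon^2n}{16w^2}\Big).
\end{equation}
\end{defn}

Our main result makes no assumption on the number or the sizes of the layers.

\begin{thm}\label{thm_layered}
For all $w\geq2$ and $\varepsilon\in(0,1)$ there exists $k_0$ such that every layered pattern of size at least $k_0$ is $(w,\varepsilon)$-uniform.
\end{thm}

For instance, the density of descents is $1/2+o(1)$ as $|\rho|\to\infty$, and the density of peaks is $1/3+o(1)$. This applies to the patterns $1324,\,14325,\,154326,\dots$ and to the patterns $2143\cdots(2m)(2m-1)$.

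The second result allows arbitrary blocks. For a pattern $\alpha$ we set $b(\alpha)=\sqrt{L(1\oplus\alpha\oplus1)}$.

\begin{thm}\label{thm_sums}
For all $w\geq2$ and $\varepsilon\in(0,1)$ there exists $\beta>0$ such that $\rho=\alpha_1\oplus\dots\oplus\alpha_m$ is $(w,\varepsilon)$-uniform whenever
\begin{equation}\label{nodom}
\max_i b(\alpha_i)\leq\beta\sum_i b(\alpha_i).
\end{equation}
In particular, this holds for $\alpha\oplus\dots\oplus\alpha$ with at least $1/\beta$ summands, whatever the pattern $\alpha$, and it holds for $(k!)^{1-o(1)}$ patterns of size $k$.
\end{thm}

We now restate these theorems in the topology of \cite{Bor20}. Let $\mu_{\mathrm{iid}}$ be the law of the total order on $\Z$ obtained by comparing i.i.d.\ uniform variables indexed by $\Z$. This is the local limit of unconstrained uniform permutations.

\begin{cor}\label{cor_local}
Let $(\rho_j)_j$ be a sequence of layered patterns with $|\rho_j|\to\infty$, or a sequence of direct sums satisfying \eqref{nodom} with $\beta=\beta_j\to0$. For each $j$, let $\bm\mu_j$ be any subsequential quenched Benjamini--Schramm limit of uniform $\rho_j$-avoiding permutations. Then $\bm\mu_j\stackrel{P}{\to}\mu_{\mathrm{iid}}$.
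\end{cor}

\begin{rem}
These results are asymptotic in the pattern. We do \emph{not} prove that the local limit exists for a fixed pattern such as $1324$. We prove that, for long patterns in the two families, the limit points are all close to one explicit deterministic law.
\end{rem}

\begin{rem}
A large growth rate does not imply local uniformity. The class of permutations with at most $k$ descents has growth rate $k+1$, and its density of descents is zero.
\end{rem}

Both proofs show that reshuffling short stretches of positions enlarges $\Av(\rho)$ by only a small exponential factor. A typical avoider therefore cannot have biased local statistics.
\begin{itemize}
\item For Theorem \ref{thm_sums} we assign a \emph{level} to each point. Two neighbors whose levels differ by at least two can always be exchanged, and most neighbors are of this kind.
\item For Theorem \ref{thm_layered} this is not enough, since a long layer puts many points on the same level. Reshuffling may then create copies of $\rho$. We destroy them with a shear. Inside a long layer it moves high points to the right, which creates no inversion. Between layers it acts in the opposite direction.
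\end{itemize}

Some ingredients come from earlier work. Levels are a variant of the merge decompositions in \cite{Bon07,CJS}. The count in Section \ref{comparison} adapts arguments of Klazar \cite{Kla} and Cibulka \cite{Cib}. Local modifications of pattern-avoiding permutations were used by Atapour and Madras \cite{AM}, and deformed translations of point configurations are a known tool for Gibbs processes \cite{Ric}. For monotone patterns, local uniformity is suggested by the encoding with two words in \cite{HRS}. The term ``locally uniform'' is borrowed from Bevan \cite{Bev}.

\subsection{Future projects and open problems}
\begin{itemize}
\item Does the local limit exist for every fixed pattern? We cannot decide this for $1324$.
\item Is every sufficiently long pattern $(w,\varepsilon)$-uniform? Our arguments need a direct sum structure, and we do not know what to expect for a typical pattern.
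\item The constant $k_0$ is effective but very large. How fast can $w$ grow with $|\rho|$ in Theorem~\ref{thm_layered}?
\end{itemize}

\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{toolbox} collects known results and gives a criterion for local uniformity.
\item Section \ref{sums} introduces levels and proves Theorem \ref{thm_sums}.
\item Section \ref{layered} proves Theorem \ref{thm_layered} and Corollary \ref{cor_local}.
\end{itemize}

\section{Permutations and configurations, a toolbox}\label{toolbox}

\subsection{Notation and known results}
We view a permutation as its diagram. The direct sum $\alpha\oplus\alpha'$ places $\alpha'$ above and to the right of $\alpha$. We write $\dec_K=K\cdots21$, and $a_n(\rho)$ for the number of $\rho$-avoiding permutations of size $n$. A permutation is a \emph{merge} of two others if its points split into a copy of each. We use the following facts.
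\begin{enumerate}[(F1)]
\item The limit $L(\rho)=\lim_n a_n(\rho)^{1/n}$ exists and is finite, and $a_n(\rho)\leq L(\rho)^n$ for all $n$ \cite{Arr,MT}. Moreover $L(\rho)\leq2^{O(|\rho|)}$ \cite{Fox}.
\item For nonempty $\alpha,\alpha'$ we have $\sqrt{L(\alpha\oplus1\oplus\alpha')}=\sqrt{L(\alpha\oplus1)}+\sqrt{L(1\oplus\alpha')}$ \cite[Theorem 4.2]{Bon07}.
\item If $\rho$ is layered of size $k$, then $(k-1)^2\leq L(\rho)\leq4k^2$ \cite{Bon05,CJS}.
\item A permutation avoiding $1\oplus\dec_K\oplus1$ is a merge of one avoiding $1\oplus\dec_K$ and one avoiding $\dec_K\oplus1$ \cite[Lemma 3]{CJS}.
\item A set of chords on $v$ points in convex position, no $K$ of which cross pairwise, has at most $2(K-1)v$ elements \cite{CP}.
\end{enumerate}

\subsection{A continuous model}
The shear requires real abscissas. Fix $n$ and an integer $N$ with $n\leq N\leq2n$. A \emph{configuration} is a vector $x\in[0,N)^n$, identified with the set of points $\{(x_j,j):1\leq j\leq n\}$. We ignore the null set where two abscissas coincide or an abscissa is an integer. Reading the values from left to right gives a permutation $\sigma(x)$.

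From now on $\P$ is the uniform probability measure on $[0,N)^n$. Let $\Omega$ be the set of configurations avoiding $\rho$, and let $\P_\rho=\P(\,\cdot\mid\Omega)$. Then $\P(\Omega)=a_n(\rho)/n!$.

\begin{obs}\label{indep}
The sorted list $\bm x^{\uparrow}$ of abscissas has the same law under $\P$ and $\P_\rho$. Under both measures it is independent of $\sigma(\bm x)$. The permutation $\sigma(\bm x)$ is uniform under $\P$, and it is a uniform $\rho$-avoiding permutation under $\P_\rho$.
\end{obs}

\subsection{A criterion for local uniformity}
We fix $w$ and $\varepsilon$ for the rest of the paper. Let $H$ be the binary entropy function, with natural logarithms. We choose $\kappa$, an integer $W$, a number $\theta\in(0,\varepsilon/4]$ and a number $\delta\in(0,1/6)$ such that
\begin{equation}\label{constants}
\kappa=\frac{\varepsilon^2}{8w^2},\qquad W\geq\max\Big\{\frac{8w}{\varepsilon},\frac{16}{\kappa}\Big\},\qquad 2H(\theta)\leq\frac\kappa8,\qquad 8(6\delta)^\theta\leq\frac12.
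\end{equation}
The integer $N$ will be a multiple of $W$. We cut $[0,N)$ into $N/W$ intervals of length $W$, called \emph{windows}.

\begin{defn}
A \emph{selection rule} assigns to each $x\in\Omega$ a set $J(x)$ of \emph{active} windows, depending only on $\sigma(x)$ and on the window of each point. The configuration $x$ is \emph{regular} if at most $\theta n$ points lie outside the active windows. Its \emph{orbit} $O(x)$ consists of all configurations obtained by moving the points of each active window horizontally inside that window. We set
\[\widehat\Omega=\bigcup_{x\text{ regular}}O(x).\]
\end{defn}

Up to null sets, these sets are finite unions of polyhedra.

\begin{prop}\label{criterion}
Suppose that for all large $n$ there are an integer $N$ and a selection rule such that
\begin{enumerate}[(a)]
\item $\P_\rho(\text{more than }6\delta N/W\text{ windows are inactive})=O(2^{-n})$;
\item $\P(\widehat\Omega)\leq e^{\kappa n/4}L(\rho)^n/n!$.
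\end{enumerate}
Then $\rho$ is $(w,\varepsilon)$-uniform.
\end{prop}

\begin{proof}
Consider the event that some set of at most $6\delta N/W$ windows contains more than $\theta n$ points. It depends only on $\bm x^\uparrow$, and its probability is at most $2^{N/W}2^n(6\delta)^{\theta n}\leq2^{-n}$. By (a) and Observation \ref{indep}, the configuration $\bm x$ is regular with $\P_\rho$-probability $1-O(2^{-n})$.

Fix $\pi$ of size $w$. Let $Z(x)=\coc(\pi,\sigma(x))$ and $\mathcal B=\{|Z-n/w!|>\varepsilon n\}$. For a set $J$ of windows, let $\widehat\Omega_J$ be the union of the orbits of the regular $x$ with $J(x)=J$. Condition $\P$ on the window of each point and on the abscissas lying outside $J$. The event $\widehat\Omega_J$ is determined by this information, and the remaining abscissas are independent and uniform in their windows.

On $\widehat\Omega_J$, the number of intervals of $w$ consecutive positions that lie in a single window of $J$ is at least
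\[n-\theta n-wN/W\geq(1-\varepsilon/2)n.\]
Each of these intervals has pattern $\pi$ with conditional probability $1/w!$. The conditional mean of $Z$ is therefore within $\varepsilon n/2$ of $n/w!$. Moving one point changes $Z$ by at most $2w$. By the bounded differences inequality \cite{McD}, the conditional probability of $\mathcal B$ is at most $2e^{-\kappa n}$. Thus
\[\P(\mathcal B\cap\widehat\Omega_J)\leq2e^{-\kappa n}\,\P(\widehat\Omega).\]
There are $2^{N/W}\leq e^{\kappa n/8}$ choices of $J$. Using (b) and (F1), we get
\[\P_\rho(\mathcal B)\leq O(2^{-n})+2e^{-\kappa n+\kappa n/8+\kappa n/4}\,\frac{L(\rho)^n}{a_n(\rho)}=O(2^{-n})+e^{-5\kappa n/8+o(n)}.\]
For large $n$ this is at most $e^{-\kappa n/2}$, which is \eqref{goal}.
\end{proof}

\section{Direct sums without a dominant block}\label{sums}
In this section $\rho=\alpha_1\oplus\dots\oplus\alpha_m$ with arbitrary nonempty blocks. We write $\rho_{\leq e}=\alpha_1\oplus\dots\oplus\alpha_e$, and $\rho_{\leq0}$ is empty. The three lemmas below will also be used in Section \ref{layered}.

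\subsection{Levels}
\begin{defn}
Given a configuration, the \emph{level} of a location $z\in\mathbb R^2$ is
\[\ell(z)=1+\max\{e\leq m:\rho_{\leq e}\text{ occurs among the points strictly southwest of }z\}.\]
The \emph{level word} lists the levels of the $n$ points from left to right.
\end{defn}

The function $\ell$ is nondecreasing in each coordinate. A configuration avoids $\rho$ if and only if $\ell\leq m$ everywhere.

\begin{obs}\label{levelavoid}
The points of level $i\leq m$ avoid $1\oplus\alpha_i\oplus1$. Indeed, the first point of a copy would have $\rho_{\leq i-1}$ to its southwest, so the last point would have $\rho_{\leq i}$ to its southwest.
\end{obs}

\begin{lem}\label{wordcount}
Let $b_i\geq b(\alpha_i)$, $B=\sum_ib_i$ and $\lambda_i=b_i/B$. The number of $\rho$-avoiding permutations with level word $u_1\cdots u_n$ is at most $B^{2n}\lambda_{u_1}\cdots\lambda_{u_n}$.
\end{lem}

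\begin{proof}
Let $n_i$ be the number of letters $i$ in $u$. The permutation is determined by $u$, by the list of levels read from bottom to top, and by the pattern formed by each level. By Observation \ref{levelavoid} and (F1), the count is at most
\[\binom{n}{n_1,\dots,n_m}\prod_ib_i^{2n_i}\leq B^n\prod_ib_i^{n_i}.\qedhere\]
\end{proof}

\subsection{The exchange lemma}
\begin{lem}\label{exchange}
Let $x\in\Omega$, and let $p,q$ be two points in adjacent positions with $\ell(q)\geq\ell(p)+2$. Exchange their abscissas. Then the new configuration avoids $\rho$ and every point keeps its level. So does every location whose abscissa is outside the closed interval between $p$ and $q$.
\end{lem}

\begin{proof}
Set $i=\ell(p)$ and $j=\ell(q)$. If $p$ were higher than $q$, every point southwest of $q$ would be southwest of $p$, giving $i\geq j$. So $p$ is lower than $q$. The points southwest of $p$ are then the same in both configurations, and $p$ keeps its level.

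Let $V$ be the set of points below $q$ and to the left of both $p$ and $q$. In either configuration, the points southwest of $q$ form $V$ or $V\cup\{p\}$. Suppose that a copy of $\rho_{\leq e}$ southwest of $q$ contains $p$. Then $p$ is its rightmost point and lies in its last block, so $e\leq i$. Since $j-1>i$, it follows that $q$ keeps its level and that $V$ contains $\rho_{\leq j-1}$.

Now let $z$ be a location as in the statement. This includes all the other points. Let $X$ be a copy of some $\rho_{\leq e}$ southwest of $z$ in one of the two configurations. We show that the other configuration also has such a copy. If $X$ does not contain both $p$ and $q$, then $X$ itself works.

Otherwise, say that $p$ is in block $a$ of $X$ and $q$ is in block $a'$. Since $q$ is higher than $p$ and adjacent to it, we have $a'\in\{a,a+1\}$. The first $a-1$ blocks are southwest of $p$, so $a\leq i$ and $a'\leq j-1$. Replace the first $a'$ blocks of $X$ by a copy of $\rho_{\leq a'}$ inside $V$. These new points are southwest of $q$, hence southwest of $z$ and of the remaining blocks. We obtain a copy of $\rho_{\leq e}$ containing neither $p$ nor $q$, which is present in both configurations.

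Thus $z$ keeps its level. Taking $z$ far to the northeast shows that $\rho$ is still avoided.
\end{proof}

\subsection{Close levels are rare}
We fix $\beta\in(0,1/4]$, depending only on $w$ and $\varepsilon$, such that
\begin{equation}\label{beta}
580\,\big(3\beta W^2/\delta^2\big)^{\delta/W}\leq1/2.
\end{equation}
Given weights as in Lemma \ref{wordcount}, an index $i$ is \emph{small} if $\lambda_i\leq\beta$, and \emph{large} otherwise. A \emph{collision} is a pair of points in the same window whose levels differ by at most one, with at least one of the two levels small.

\begin{lem}\label{collisions}
Suppose that $B\leq12\sqrt{L(\rho)}$. For large $n$,
\[\P_\rho(\text{more than }2\delta N/W\text{ windows contain a collision})\leq2^{-n}.\]
\end{lem}

\begin{proof}
Condition on $\bm x^\uparrow$. At most $\delta N/W$ windows contain more than $W/\delta$ points, so it suffices to bound the number of other windows with a collision by $\delta N/W$.

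By Lemma \ref{wordcount} and (F1), for large $n$ the law of the level word is at most $145^n$ times the law of $n$ independent letters with distribution $(\lambda_i)_i$. For two such letters, the probability that the first is small and within one of the second is at most $3\beta$. For independent letters, a window with at most $W/\delta$ points therefore has a collision with probability at most $3\beta W^2/\delta^2$, independently of the other windows. A union bound gives
\[145^n\,2^{N/W}\big(3\beta W^2/\delta^2\big)^{\delta N/W}\leq2^{-n},\]
where we used $n\leq N\leq2n$ and \eqref{beta}.
\end{proof}

\subsection{The proof of Theorem \ref{thm_sums}}
\begin{proof}[Proof of Theorem \ref{thm_sums}]
Take $b_i=b(\alpha_i)$. By \eqref{nodom}, every index is small. Let $i_1<\dots<i_s$ be the indices in $[2,m-1]$ of a given parity. Keeping one point from each neighboring block, we see that $\rho$ contains
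\[1\oplus\alpha_{i_1}\oplus1\oplus\alpha_{i_2}\oplus\dots\oplus\alpha_{i_s}\oplus1.\]
By (F2), $\sqrt{L(\rho)}\geq b_{i_1}+\dots+b_{i_s}$. Choosing the better parity gives
\[\sqrt{L(\rho)}\geq(B-b_1-b_m)/2\geq B/4.\]

Let $N$ be the least multiple of $W$ with $N\geq n$, and declare a window active if it has no collision. Lemma \ref{collisions} gives condition (a) of Proposition \ref{criterion}. Every reordering of an active window is a product of exchanges allowed by Lemma \ref{exchange}, because levels are preserved at each step. Hence $\widehat\Omega\subseteq\Omega$, and (F1) gives condition (b).

It remains to count the patterns. Let $m=\lceil\log k\rceil$ and $h=\lfloor k/m\rfloor$. For $|\alpha|=h$ we have $2=b(1)\leq b(\alpha)\leq2^{O(h)}$ by (F1). So there is a set of at least $h!/O(h)$ patterns of size $h$ whose values of $b$ are within a factor $2$ of each other. Take the direct sum of any $m$ of them, followed by $k-mh$ singleton blocks. It satisfies \eqref{nodom} as soon as $2/m\leq\beta$. This gives $(h!/O(h))^m=(k!)^{1-o(1)}$ patterns of size $k$.
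\end{proof}

\section{Layered patterns}\label{layered}
In this section $\rho=\dec_{k_1}\oplus\dots\oplus\dec_{k_m}$ has size $k\geq2$. We use the weights $b_i=6k_i$. By (F3), they satisfy $b_i\geq b(\dec_{k_i})$ and $B=6k\leq12\sqrt{L(\rho)}$. Thus Lemma \ref{collisions} applies, and an index $i$ is large exactly when $k_i>\beta k$.

The proof is organized as follows:
\begin{itemize}
\item in Section \ref{comparison} we compare $\P_\rho$ with $\P$ at horizontal scales up to $k$;
\item in Section \ref{selection} we define the selection rule and verify condition (a) of Proposition \ref{criterion};
\item in Section \ref{shear} we construct the shear;
\item in Section \ref{conclusion} we verify condition (b) and conclude.
\end{itemize}

\subsection{Comparison with unconstrained permutations}\label{comparison}
\begin{lem}\label{sparse}
Cut the diagram of a $\rho$-avoiding permutation into an $M\times M$ grid of boxes by horizontal and vertical lines. Then at most $8kM$ boxes are nonempty.
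\end{lem}

\begin{proof}
By Observation \ref{levelavoid} and (F4), level $i$ is a merge of two pieces avoiding $\dec_{k_i}\oplus1$ and $1\oplus\dec_{k_i}$. By symmetry, it suffices to show that a permutation avoiding $\dec_K\oplus1$ occupies at most $4KM$ boxes.

Let $F$ be the Ferrers board formed by the boxes strictly southwest of some occupied box. Each diagonal of slope one has at most one occupied box outside $F$. This accounts for at most $2M$ boxes.

Walk along the northeast boundary of $F$, starting at its top left end. The walk has at most $2M$ steps, one for each column and each row of $F$. A box belongs to $F$ exactly when its column step precedes its row step. Place the steps on a circle in this order, and draw a chord for each occupied box of $F$.

A set of $K$ pairwise crossing chords corresponds to $K$ occupied boxes in decreasing order whose bounding rectangle has its northeast box in $F$. They would give a copy of $\dec_K\oplus1$. By (F5) there are at most $4(K-1)M$ chords.
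\end{proof}

Let $T\in[k,2k]$ be an integer, and let $N$ be the least multiple of $T$ with $N\geq n$. Cut $[0,N)$ into $M=N/T$ intervals of length $T$, called \emph{strips}. An event is \emph{local} if it is determined by $x^\uparrow$ and by the patterns formed by the points of each strip.

\begin{prop}\label{domination}
There is an absolute constant $C$ such that, for large $n$, every local event $\mathcal A$ satisfies
\[\P_\rho(\mathcal A)\leq2^{-n}+C^n\,\P(\mathcal A).\]
\end{prop}

\begin{proof}
Fix $x^\uparrow$, and let $n_1,\dots,n_M$ be the numbers of points in the strips. We count the $\rho$-avoiding permutations with a prescribed pattern in each strip. Cut the values into $M$ intervals of at most $T$ consecutive values. This gives an $M\times M$ grid, with $M\leq2n/k$.

We first count the possible sets of nonempty boxes. Pad the grid to size $2^s<2M$, and build it by $s$ successive dyadic refinements of a single box. At size $2^j$ there are at most $8k2^j$ nonempty boxes by Lemma \ref{sparse}, and each of them can be refined in $15$ ways. So there are at most $15^{8k2^s}\leq15^{32n}$ possible sets. There are then at most $2^n$ choices for the numbers of points in these boxes, and at most $T^n$ choices for the patterns of the $M$ rows of the grid.

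These data determine the permutation. The pattern of a strip and the box counts tell us the box of each position, as well as the pattern inside each box. The pattern of a row and the box counts tell us the box of each value.

By (F3), $a_n(\rho)\geq(k^2/5)^n$ for large $n$. Given $\bm x^\uparrow$, any prescribed list of strip patterns therefore has $\P_\rho$-probability at most $(C_0/k)^n$, where $C_0=20\cdot15^{32}$. Its $\P$-probability is $1/\prod_an_a!$. On the event $\prod_an_a!\leq(16k)^n$, the ratio of the two probabilities is at most $C^n$ with $C=16C_0$.

Finally, a given vector $(n_a)_a$ has probability
\[\frac{n!\,M^{-n}}{\prod_an_a!}\leq\frac{(2k)^n}{\prod_an_a!},\]
and there are at most $2^{n+M}\leq4^n$ such vectors. Hence $\prod_an_a!>(16k)^n$ with probability at most $2^{-n}$.
\end{proof}

\subsection{The selection rule}\label{selection}
We split the indices $1,\dots,m$ into consecutive \emph{groups}. Each large index forms a \emph{large group} by itself, and each maximal interval of small indices forms a \emph{small group}. There are at most $g=\lceil2/\beta\rceil+1$ groups, which we number in increasing order. For a location $z$, let $\gamma(z)$ be the number of the group containing $\ell(z)$.

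We choose an integer $r$ so large that
\begin{equation}\label{choose_r}
2C\Big(\frac{4egW}{r\delta}\Big)^{\delta/W}\leq\frac12,
\end{equation}
and we set $G=g(r+1)W$. We then choose a multiple $D$ of $rW$ such that
\begin{equation}\label{choose_D}
D\geq\max\Big\{2r^2,\ \frac{Gr}{\delta},\ \frac{16r^2\log g}{\kappa}\Big\}.
\end{equation}
All these constants depend only on $w$ and $\varepsilon$. We prove Theorem \ref{thm_layered} with $k_0=D$. For $k\geq D$ we can take $T\in[k,2k]$ to be a multiple of $D$, and we take $N$ as in Section \ref{comparison}.

Each strip is cut into \emph{panels} of length $D$, and each panel into $r$ \emph{columns} of length $D/r$. Each column is a union of windows. The $d$ points of a panel are divided by value into $r$ \emph{slices}, numbered from bottom to top, each with at most $\lceil d/r\rceil$ points. We use a fixed division for each $d$.

A \emph{cell} consists of a column and a slice of the same panel. If the slice is nonempty, the \emph{rectangle} of the cell is the closed column times the interval between the lowest and the highest value of the slice. The cell is \emph{clean} if $\gamma$ is constant on this rectangle, and \emph{unclean} otherwise.

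\begin{obs}\label{fewunclean}
Each panel has at most $2gr$ unclean cells. Indeed, $\gamma$ is nondecreasing in both coordinates. So an unclean cell has, for some $c<g$, its southwest corner in $\{\gamma\leq c\}$ and its northeast corner in $\{\gamma>c\}$. For each $c$, at most one cell on each of the $2r-1$ diagonals has this property.
\end{obs}

\begin{defn}
A window is \emph{active} if the following conditions hold:
\begin{enumerate}[({A}1)]
\item it contains no collision;
\item its points belong to distinct slices;
\item its points belong to clean cells;
\item it is at distance at least $G$ from the left end of its column.
\end{enumerate}
\end{defn}

\begin{lem}\label{fewinactive}
This selection rule satisfies condition (a) of Proposition \ref{criterion}.
\end{lem}

\begin{proof}
By Lemma \ref{collisions}, condition (A1) fails for a fraction at most $2\delta$ of the windows, except with probability $2^{-n}$. Condition (A4) fails for a fraction at most $Gr/D\leq\delta$.

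For (A2) and (A3) we estimate two local events under $\P$. In both estimates we condition on the panel of each point. This fixes the slices and leaves the abscissas independent and uniform in their panels.

\underline{Condition (A2):} At most a fraction $\delta$ of the panels contain more than $D/\delta$ points. Call a point in one of the other panels \emph{repeated} if its window contains a lower point of the same slice. Let $\mathcal A_1$ be the event that more than $\delta n/W$ points are repeated. Reveal the abscissas in increasing order of value. A point in a panel with $d\leq D/\delta$ points is repeated with conditional probability at most $(d/r)(W/D)\leq W/(r\delta)$. Therefore
\[\P(\mathcal A_1)\leq2^n\Big(\frac{W}{r\delta}\Big)^{\delta n/W}.\]
Outside $\mathcal A_1$, condition (A2) fails for a fraction at most $2\delta$ of the windows.

\underline{Condition (A3):} Let $\mathcal A_2$ be the event that some family of cells, with at most $2gr$ cells in each panel, contains more than $\delta n/W$ points. There are at most $2^{r^2N/D}\leq2^n$ families. For a fixed family, the number of points is a sum of independent indicators, with mean at most
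\[\sum_{\text{panels}}2gr\cdot\frac{d/r+1}{r}=2g\Big(\frac nr+\frac ND\Big)\leq\frac{4gn}{r}.\]
Such a sum with mean $\mu$ exceeds $t$ with probability at most $(e\mu/t)^t$. Therefore
\[\P(\mathcal A_2)\leq2^n\Big(\frac{4egW}{r\delta}\Big)^{\delta n/W}.\]
Outside $\mathcal A_2$, condition (A3) fails for a fraction at most $\delta$ of the windows, by Observation \ref{fewunclean}.

Both events are local. Proposition \ref{domination} and \eqref{choose_r} give $\P_\rho(\mathcal A_1\cup\mathcal A_2)\leq3\cdot2^{-n}$. The four fractions add up to $6\delta$.
\end{proof}

\subsection{The shear}\label{shear}
Fix $x\in\Omega$ and $x'\in O(x)$. A point is identified by its value, so that we can follow it from one configuration to another. We call it \emph{kept} if it lies in an active window. Its level and its group are those that it has in $x$.

For a kept point $p$, let $h(p)\in\{1,\dots,r\}$ be the number of its slice if its level is large, and let $h(p)=0$ otherwise. We define
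\begin{equation}\label{def_shear}
\varphi(p)=W\big(h(p)-(r+1)\gamma(p)\big),\qquad x''_p=x'_p+\varphi(p).
\end{equation}
The other points do not move. Since $-G\leq\varphi(p)<0$, condition (A4) shows that each point has the same column in $x$, $x'$ and $x''$. It therefore has the same slice and the same cell as well.

\begin{prop}\label{shear_avoids}
The kept points of $x''$ avoid $\rho$.
\end{prop}

\begin{proof}
We compare $x''$ with an intermediate configuration $y$ that avoids $\rho$.

\underline{Step 1: the configuration $y$.} Outside the active windows, set $y=x$. In each active window, give the points of small level their abscissas from $x'$. Give the points of large level the remaining abscissas of $x'$ in that window, in the left-to-right order that these points have in $x$.

We can pass from the order of $x$ to the order of $y$ by adjacent exchanges inside active windows, never exchanging two points of large level. By (A1), each exchanged pair has levels differing by at least two. Lemma \ref{exchange} then shows that $y$ avoids $\rho$. It also shows that all points, and all locations on column boundaries, have the same level in $y$ as in $x$. In particular, $\gamma$ computed in $y$ is still constant on the rectangle of each clean cell.

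\underline{Step 2: comparing $x''$ with $y$.} Let $p,q$ be kept points, with $p$ to the left of $q$ in $x''$. We claim that $p$ is to the left of $q$ in $y$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\gamma(p)<\gamma(q)$;
\item $p$ and $q$ belong to the same small group;
\item $p$ and $q$ belong to the same large group, and $p$ is higher than $q$.
\end{enumerate}
This is clear if they lie in different columns, so suppose that they lie in the same one.

In case (i), and in case (iii) when the slices differ, \eqref{def_shear} gives $\varphi(p)\geq\varphi(q)+W$. Then $x'_q>x'_p+W$, so $q$ lies in a later window than $p$. In case (iii) when the slices agree, $\varphi(p)=\varphi(q)$ and so $x'_p<x'_q$. By (A2), the point $q$ again lies in a later window. Each point has the same window in $y$ as in $x'$, so the claim follows in these cases. In case (ii), we have $\varphi(p)=\varphi(q)$, and both points have the same abscissas in $y$ as in $x'$. This proves the claim.

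\underline{Step 3: transferring a copy.} Suppose that the kept points of $x''$ contain a copy of $\rho$, with layers $Q_1,\dots,Q_m$. We prove the following statement by induction on $i$.
\begin{quote}
In $y$ there is a copy $X_i$ of $\rho_{\leq i}$ lying southwest of every point of $Q_{i+1}\cup\dots\cup Q_m$.
\end{quote}
For $i=m$ this contradicts Step 1. For $i=0$ we take $X_0$ empty.

Assume that $X_{i-1}$ exists, and let $c$ be the group containing the index $i$. Every point of $Q_i\cup\dots\cup Q_m$ has level at least $i$, hence group at least $c$. We call the points of $Q_{i+1}\cup\dots\cup Q_m$ the \emph{later} points, and we distinguish three cases.
\begin{itemize}
\item \emph{Some $q\in Q_i$ has $\gamma(q)>c$.} The cell of $q$ is clean. So the location at the height of $q$ on the left boundary of its column has level at least $i+1$. Let $X_i$ be a copy of $\rho_{\leq i}$ southwest of this location in $y$. Every later point is higher than $q$, and lies in the column of $q$ or further right. Hence $X_i$ has the required property.

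\item \emph{All points of $Q_i$ have group $c$, and this group is small.} By (ii), $Q_i$ has the same pattern in $y$ as in $x''$. By (i) and (ii), every later point is to the right of $Q_i$ in $y$. We take $X_i=X_{i-1}\cup Q_i$.

\item \emph{All points of $Q_i$ have group $c$, and this group is large.} The group is then $\{i\}$. By (iii), $Q_i$ is decreasing in $y$, so $X_i=X_{i-1}\cup Q_i$ is a copy of $\rho_{\leq i}$ in $y$. Let $z$ be a later point. It is higher than $X_i$, and no point of $X_i$ lies in a column to the right of the column of $z$. So the location at the height of $z$ on the right boundary of its column has level at least $i+1$. The cell of $z$ is clean, and therefore $\gamma(z)>c$. By (i), the point $z$ is to the right of $Q_i$ in $y$, as required.
\end{itemize}
This completes the induction.
\end{proof}

\subsection{The proof of the main result}\label{conclusion}
\begin{proof}[Proof of Theorem \ref{thm_layered}]
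By Lemma \ref{fewinactive}, it remains to verify condition (b) of Proposition \ref{criterion}.

To a regular $x\in\Omega$ we attach a \emph{record} $(S,\Gamma)$. Here $S\subseteq\{1,\dots,n\}$ is the set of points that are not kept, so $|S|\leq\theta n$. The map $\Gamma$ assigns to each clean cell its group, and the value $1$ to each other cell. By \eqref{choose_D}, the number of possible maps $\Gamma$ is at most $g^{r^2N/D}\leq e^{\kappa n/8}$.

Fix a record, and let $E$ be the union of the orbits of the regular configurations with this record. For $x'\in E$, the shifts in \eqref{def_shear} are determined by the record and by the column of each point. Hence $x'\mapsto x''$ is a well-defined map on $E$. It is a translation on each set of configurations with prescribed columns, and it changes no column. It is therefore injective and preserves $\P$.

In the image $x''$, the points outside $S$ avoid $\rho$ by Proposition \ref{shear_avoids}. The points of $S$ also avoid $\rho$, since they have the same abscissas as in $x$. These two conditions involve disjoint sets of coordinates. With $s=|S|$, fact (F1) gives
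\[\P(E)\leq\frac{a_s(\rho)}{s!}\cdot\frac{a_{n-s}(\rho)}{(n-s)!}\leq\binom ns\frac{L(\rho)^n}{n!}.\]
Summing over all records and using \eqref{constants}, we obtain
\[\P(\widehat\Omega)\leq e^{\kappa n/8}\sum_{s\leq\theta n}\binom ns^2\,\frac{L(\rho)^n}{n!}\leq e^{\kappa n/8+2H(\theta)n}\,\frac{L(\rho)^n}{n!}\leq e^{\kappa n/4}\,\frac{L(\rho)^n}{n!}.\]
Proposition \ref{criterion} now shows that $\rho$ is $(w,\varepsilon)$-uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_local}]
The space of rooted permutations is compact \cite[Section 2]{Bor20}, so subsequential limits exist. For $\pi$ of size $2h+1$, let $U_\pi$ be the clopen set of rooted permutations whose $h$-restriction is $\pi$ rooted at its center. The law of a uniformly rooted permutation $\sigma$ gives $U_\pi$ the mass $\widetilde{\coc}(\pi,\sigma)$.

Fix $h$ and $\varepsilon$. By Theorem \ref{thm_layered} or Theorem \ref{thm_sums}, the pattern $\rho_j$ is $(2h+1,\varepsilon)$-uniform for all large $j$. The Portmanteau theorem then gives, for every $\pi$ of size $2h+1$,
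\[\Big|\bm\mu_j(U_\pi)-\frac1{(2h+1)!}\Big|\leq\varepsilon\quad\text{almost surely.}\]
The sets $U_\pi$ with $|\pi|=2h+1$ each have mass $1/(2h+1)!$ under $\mu_{\mathrm{iid}}$. So the law of the $h$-restriction under $\bm\mu_j$ converges to its law under $\mu_{\mathrm{iid}}$. This holds for every $h$, and the restrictions generate the local topology.
\end{proof}

\end{document}
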